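# Sharp commutator estimates for operator monotone functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A,B$ be positive operators, $X$ a contraction, and $f$ a nonnegative operator monotone function on $[0,\infty)$. Bhatia and Kittaneh conjectured that $\|f(A)X-Xf(B)\|_\Phi\le\|f(|AX-XB|)\|_\Phi$ for every unitarily invariant norm. We prove this for the operator norm and every $f$. In particular, we settle Pedersen's conjecture $\|[A^{1/2},X]\|\le\|[A,X]\|^{1/2}$. We also prove it for every unitarily invariant norm when $f$ is $x^r$ $(0<r<1)$, $\log(1+x)$, or any other Thorin–Bernstein function. In the remaining cases we lower the known constant $5/4$ to $4-2\sqrt2$. One step uses the conformal range from Lakos's treatment of the Magnus expansion.

## Introduction

**The commutator problem.** Let $A,B\ge0$ be Hilbert space operators and let $f\ge0$ be operator monotone on $[0,\infty)$. The problem is to estimate $f(A)X-Xf(B)$ in terms of $AX-XB$ when $\|X\|\le1$. Bhatia and Kittaneh [BK] (1997) conjectured that
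$$
\|f(A)X-Xf(B)\|_\Phi\le\|f(|AX-XB|)\|_\Phi \tag{BK}
$$
for every unitarily invariant norm; see also the problem list [AK]. An older special case is Pedersen's conjecture [Pe],
$$
\|[A^{1/2},X]\|\le\|X\|^{1/2}\,\|[A,X]\|^{1/2}. \tag{P}
$$

For $X=1$, and hence for unitary $X$, (BK) is a theorem of Ando [An] (1988). The power functions had been treated by Birman, Koplienko and Solomyak [BKS]. The difficulty with a general contraction is that the usual ways of replacing it by unitaries enlarge the commutator.

Estimates for powers, with constants greater than $1$, were given by Olsen and Pedersen [OP], Boyadzhiev [Bo] and Pedersen [Pe]. Bhatia and Kittaneh proved (BK) with an extra factor $5/4$. Loring and Vides [LV] proved (P) in a restricted range and gave numerical evidence for the rest. The best operator norm constants known to us are those of Herrera [He]: $1.01975$ for general $f$, and $1.00891$ for the square root. This history and the bibliographic details are quoted from memory. No proof below depends on the results just listed.

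One notion we use comes from a different subject. Lakos [La] studies the Magnus expansion through the conformal range, a Möbius covariant projection of the Davis–Wielandt shell. He estimates resolvent terms by suitably placed Apollonian circles and then integrates the estimates. He also controls time-ordered exponentials through their logarithmic variation. Both devices have loose analogues below for commutators, which are not estimated in [La].

**Outline of content.** Section 1 expresses the commutator through resolvent terms. Section 2 gives the facts about the conformal range that we need. In Section 3 we prove, for every $f$ and every unitarily invariant norm, the sharp inequality
$$
\|f(A)X-Xf(B)\|_\Phi\le\|X\|_\Phi\,f\!\left(\frac{\|AX-XB\|_\Phi}{\|X\|_\Phi}\right).
$$
It contains (P) and the operator norm case of (BK).

In Section 4 we bound the logarithmic variation of the singular values of the resolvent terms. In Section 5 this yields (BK) in all unitarily invariant norms for the Thorin–Bernstein functions, and (BK) with the factor $4-2\sqrt2<1.172$ for all $f$. We do not obtain the factor $1$ for arbitrary $f$ and an arbitrary norm simultaneously. Section 6 shows that the stronger inequality between individual singular values is false.

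**Notation and terminology.** Hilbert spaces are complex and operators are bounded. We write $|x|$ for the norm of a vector and $\|T\|$ for the operator norm. Throughout, $A\ge0$ acts on $\mathfrak H$, $B\ge0$ acts on $\mathfrak K$, and $X:\mathfrak K\to\mathfrak H$. We put
$$
Y=AX-XB,\qquad \Delta_f=f(A)X-Xf(B).
$$
Operator monotone functions are continuous on $[0,\infty)$ and normalized by $f(0)=0$. Adding a positive constant to $f$ only weakens our estimates.

The singular values and Ky Fan norms are
$$
s_j(T)=\sup_{\dim E=j}\ \min_{x\in E,\ |x|=1}|Tx|,\qquad \|T\|_{(k)}=\sum_{j\le k}s_j(T),
$$
with $s_j(T)=0$ if there is no such $E$. A unitarily invariant norm is $\|T\|_\Phi=\sup_k\Phi(s_1(T),\dots,s_k(T),0,\dots)$, where $\Phi$ is a symmetric gauge function. The operators of finite norm form a Banach space, and $\|CTD\|_\Phi\le\|C\|\|T\|_\Phi\|D\|$; see [GK].

By Ky Fan's dominance theorem, (BK) holds for all $\Phi$ with a factor $c$ exactly when
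$$
\|\Delta_f\|_{(k)}\le c\sum_{j\le k}f(s_j(Y))\qquad\text{for all }k. \tag{0.1}
$$
For a Hermitian matrix $C$, $\lambda_j(C)$ denotes its $j$th largest eigenvalue.

## 1. The resolvent approach to commutators

For $t\ge0$, let
$$
f_t(x)=\frac{x}{1+tx}.
$$
By Löwner's theorem [Bh, Chapter V], every operator monotone $f$ has the form
$$
f(x)=\int_{[0,\infty)}f_t(x)\,d\mu(t),\qquad \mu\ge0,\quad\int\frac{d\mu(t)}{1+t}<\infty. \tag{1.1}
$$
We call $Y_t=f_t(A)X-Xf_t(B)$ the *resolvent terms*. Multiplying by $1+tA$ on the left and by $1+tB$ on the right gives the first of the identities
$$
Y_t=(1+tA)^{-1}\,Y\,(1+tB)^{-1},\qquad \Delta_f=\int Y_t\,d\mu(t). \tag{1.2}
$$
If $\|X\|_\Phi<\infty$, the integral converges in $\|\cdot\|_\Phi$, because $\|Y_t\|_\Phi\le\min(\|Y\|_\Phi,\,2\|X\|_\Phi/t)$.

**Lemma 1.1.** *Fix $f$ and $c$. If (0.1) holds for all contractions $X$ and all $A,B\ge0$ on finite-dimensional spaces, then it holds on all Hilbert spaces.*

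*Proof.* Both sides are norm continuous in $A$ and $B$, so we may assume that these have finite spectra. Then every finite-dimensional subspace is contained in a finite-dimensional reducing subspace.

Let $P,Q$ be finite rank orthogonal projections commuting with $A,B$, respectively. Restrict $A,B$ to their ranges and replace $X$ by $PXQ$. This replaces $Y$ and $\Delta_f$ by $PYQ$ and $P\Delta_fQ$. Now $s_j(PYQ)\le s_j(Y)$, while $s_j(P\Delta_fQ)$ increases to $s_j(\Delta_f)$ as $P,Q$ increase. ∎

We shall also use a self-adjoint form of the data. On $\mathfrak H\oplus\mathfrak K$ put
$$
\mathbf A=\begin{bmatrix}A&0\\0&B\end{bmatrix},\quad
\mathbf X=\begin{bmatrix}0&X\\X^*&0\end{bmatrix},\quad
J=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad
\mathbf Y=i[\mathbf A,\mathbf X]=\begin{bmatrix}0&iY\\-iY^*&0\end{bmatrix}.
$$
The operator $J$ anticommutes with $\mathbf X$ and $\mathbf Y$. In finite dimensions, the positive eigenvalues of $\mathbf Y$ are the nonzero singular values of $Y$.

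## 2. The conformal range

Following [La, Section 2], for vectors $x\ne0$ and $y$ let $y:x$ be the point of the closed upper half-plane with
$$
\operatorname{Re}(y:x)=\frac{\operatorname{Re}\langle y,x\rangle}{|x|^2},\qquad |y:x|=\frac{|y|}{|x|}.
$$
Its argument is the angle between $x$ and $y$. Hence, for $y\neq0$,
$$
x:y=1/\overline{(y:x)}. \tag{2.1}
$$
The *conformal range* of an operator $T$ is $\operatorname{CR}(T)=\{Tx:x\mid x\ne0\}$.

For the rest of the paper, fix
$$
\kappa=1+\sqrt2,\qquad\text{so that}\qquad \kappa^2-1=2\kappa,\quad\kappa^2+1=2\sqrt2\,\kappa.
$$
When $\|X\|\le1$, put
$$
G=(\kappa+i\mathbf X)^{-1},\qquad W=(\kappa-i\mathbf X)G.
$$
The Cayley transform $W$ is unitary, and
$$
(\kappa^2+1)^{-1}\le G^*G\le\kappa^{-2}. \tag{2.2}
$$

**Lemma 2.1.** *Every $\zeta\in\operatorname{CR}(G)$ satisfies $4\kappa\operatorname{Re}(\zeta^2)\ge1$.*

*Proof.* For $x\ne0$ we have $(\kappa+i\mathbf X)x:x=\kappa+i\xi$, where $\xi=|\mathbf Xx|/|x|\in[0,1]$. By (2.1), $\zeta=(\kappa-i\xi)^{-1}$ for such a $\xi$. Therefore
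$$
\operatorname{Re}(\zeta^2)=\frac{\kappa^2-\xi^2}{(\kappa^2+\xi^2)^2}\ge\frac{\kappa^2-1}{(\kappa^2+1)^2}=\frac1{4\kappa}.\qquad∎
$$

**Lemma 2.2.** *For every self-adjoint $C$ on $\mathfrak H\oplus\mathfrak K$,*
$$
C-W^*CW=2\kappa\,G^*\,i[C,\mathbf X]\,G.
$$

*Proof.* Multiply the identity
$$
(\kappa-i\mathbf X)C(\kappa+i\mathbf X)-(\kappa+i\mathbf X)C(\kappa-i\mathbf X)=2\kappa\,i[C,\mathbf X]
$$
by $G^*$ on the left and by $G$ on the right. ∎

The use of a Cayley transform of $\mathbf X$ in this problem is due to Bhatia and Kittaneh [BK].

## 3. Conformal range and resolvent terms

In this section $X$ need not be a contraction. We have two pieces of information about $Y$: its norm, and a bound on its product with non-real resolvents. We interpolate between them.

**Lemma 3.1.** *If $\|X\|_\Phi<\infty$, $\operatorname{Im}\lambda>0$ and $0\le\theta\le1$, then*
$$
\big\||A-\lambda|^{-\theta}\,Y\,|B-\lambda|^{-\theta}\big\|_\Phi\le\|Y\|_\Phi^{1-\theta}\left(\frac{\|X\|_\Phi}{\operatorname{Im}\lambda}\right)^{\theta}.
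$$

*Proof.* Let $\eta=\operatorname{Im}\lambda$. The operators $U=1+2i\eta(A-\lambda)^{-1}$ and $V=1+2i\eta(B-\lambda)^{-1}$ are unitary, and
$$
UX-XV=-2i\eta\,(A-\lambda)^{-1}Y(B-\lambda)^{-1}.
$$
The left side has norm at most $2\|X\|_\Phi$. Also, $A-\lambda$ and $B-\lambda$ differ from their moduli by commuting unitary factors. This proves the case $\theta=1$.

The function $z\mapsto|A-\lambda|^{-z}Y|B-\lambda|^{-z}$ is entire with respect to $\|\cdot\|_\Phi$, and its norm depends only on $\operatorname{Re}z$. The three lines theorem gives the remaining cases. ∎

The second paragraph is the standard interpolation argument of Heinz–Kato type. What matters is the choice of $\lambda$ and $\theta$. The expected extremal matrix is $\operatorname{diag}(0,\delta)$, whose conformal range is the semicircle with diameter $[0,\delta]$. We take $\lambda$ where this semicircle meets a particular Apollonian circle of the points $0$ and $\delta$.

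**Lemma 3.2.** *Given $\delta>0$, put*
$$
\theta=\frac{\delta}{1+\delta},\qquad q=(1+\delta)^{-1/\theta},\qquad\lambda=\frac{\delta q(q+i)}{1+q^2}.
$$
*Then $|\lambda|^2/\operatorname{Im}\lambda=\delta q$, and*
$$
\frac1{1+x}\le\frac{|\lambda|^\theta}{|x-\lambda|^\theta}\qquad(x\ge0). \tag{3.1}
$$

*Proof.* Direct calculation gives
$$
|\lambda|^2=\frac{\delta^2q^2}{1+q^2},\qquad|\delta-\lambda|^2=\frac{\delta^2}{1+q^2}=\delta(\delta-\operatorname{Re}\lambda).
$$
The first assertion follows. For the second, consider
$$
g(x)=\theta\log\frac{|x-\lambda|}{|\lambda|}-\log(1+x).
$$
We have $g(0)=0$. Since $|\delta-\lambda|/|\lambda|=1/q$, also $g(\delta)=0$.

On $[0,\infty)$, the derivative $g'$ has the sign of
$$
N(x)=\theta(x-\operatorname{Re}\lambda)(1+x)-|x-\lambda|^2.
$$
This is a quadratic with leading coefficient $\theta-1<0$. Since $\theta(1+\delta)=\delta$, we have $N(\delta)=0$. By Rolle's theorem, its other root $x_0$ lies in $(0,\delta)$.

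Thus $g$ decreases on $[0,x_0]$, increases on $[x_0,\delta]$, and decreases afterwards. Hence $g\le0$, which is (3.1). ∎

For example, if $\delta=1$, then $\theta=1/2$ and $\lambda=(1+4i)/17$. In this case (3.1) reduces to $x(x-1)^2(x+6)\ge0$.

**Theorem 3.3.** *Let $f$ be operator monotone, let $A,B\ge0$, and suppose that $0<\|X\|_\Phi<\infty$. Then*
$$
\|f(A)X-Xf(B)\|_\Phi\le\|X\|_\Phi\,f\!\left(\frac{\|AX-XB\|_\Phi}{\|X\|_\Phi}\right).
$$

*Proof.* Normalize $\|X\|_\Phi=1$ and put $\delta=\|Y\|_\Phi$. If $\delta=0$, the assertion follows from (1.2). Otherwise take $\theta,q,\lambda$ from Lemma 3.2.

By (3.1), there are contractions $D_A,D_B$ with
$$
(1+A)^{-1}=|\lambda|^\theta D_A|A-\lambda|^{-\theta},\qquad(1+B)^{-1}=|\lambda|^\theta|B-\lambda|^{-\theta}D_B.
$$
So (1.2) and Lemma 3.1 give
$$
\|Y_1\|_\Phi\le\delta^{1-\theta}\left(\frac{|\lambda|^2}{\operatorname{Im}\lambda}\right)^\theta=\delta q^\theta=\frac\delta{1+\delta}.
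$$
Applying this to $tA$ and $tB$, we obtain $\|Y_t\|_\Phi\le f_t(\delta)$ for $t>0$. The same bound is trivial for $t=0$. Integration against the measure in (1.1) completes the proof. ∎

**Corollary 3.4.** (Pedersen's conjecture, and the Bhatia–Kittaneh conjecture in the operator norm.) *If $f$ is operator monotone and $\|X\|\le1$, then*
$$
\|f(A)X-Xf(B)\|\le f(\|AX-XB\|).
$$
*For arbitrary $X$ and $0<r<1$,*
$$
\|A^rX-XB^r\|\le\|X\|^{1-r}\|AX-XB\|^r.
$$
*Both statements hold in every $C^*$-algebra.*

*Proof.* By concavity, $cf(x/c)\le f(x)$ for $0<c\le1$. Apply Theorem 3.3 with the operator norm. For a $C^*$-algebra, use a faithful representation. ∎

**Remark 3.5.** The estimate is attained for every $f$ and every value $\delta$ of the commutator norm: take $A=B=\operatorname{diag}(\delta,0)$ and $X=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$.

The plan of fitting a circle to each resolvent term and then integrating resembles that of [La, Section 9]. The exponent $\theta$ is the additional parameter needed here. It allows (3.1) to be an equality at both $0$ and $\delta$.

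## 4. Conformal range and logarithmic variation

In this section the spaces are finite-dimensional, $\|X\|\le1$, and $n=\operatorname{rank}Y$. Put $\mathbf A_t=f_t(\mathbf A)$ and $\mathbf Y_t=i[\mathbf A_t,\mathbf X]$. By (1.2),
$$
\frac{d}{dt}\mathbf Y_t=-\mathbf A_t\mathbf Y_t-\mathbf Y_t\mathbf A_t. \tag{4.1}
$$
Thus $\mathbf Y_t$ is obtained from $\mathbf Y$ by multiplication on both sides with a time-ordered exponential.

In [La, Section 3], the logarithmic speed of a solution of a linear differential equation is bounded above by the norm of the generator. We need a lower bound for the logarithmic decay of singular values. The conformal range supplies it.

**Proposition 4.1.** *Let $w_1,\dots,w_n$ be orthonormal eigenvectors of $\mathbf Y$ for its positive eigenvalues $s_1\ge\dots\ge s_n$. If $\omega_1\ge\dots\ge\omega_n\ge0$, then*
$$
2\sum_j\omega_j\langle\mathbf Aw_j,w_j\rangle\ge\sum_j\omega_js_j.
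$$

*Proof.* The vectors $Jw_j$ are eigenvectors for $-s_j$. Hence the $2n$ vectors $w_j,Jw_j$ are orthonormal, and
$$
\langle\mathbf Yx,x\rangle=\sum_l s_l\big(|\langle x,w_l\rangle|^2-|\langle x,Jw_l\rangle|^2\big). \tag{4.2}
$$
Put
$$
\zeta_j=Gw_j:w_j\in\operatorname{CR}(G),\qquad m_{lj}=|\langle Gw_j,Jw_l\rangle|^2.
$$
Since $JG=G^*J$ is self-adjoint, $m_{lj}=m_{jl}$. We have $|\langle Gw_j,w_j\rangle|\ge|\operatorname{Re}\zeta_j|$, so Bessel's inequality gives
$$
\sum_lm_{lj}\le|Gw_j|^2-|\langle Gw_j,w_j\rangle|^2\le(\operatorname{Im}\zeta_j)^2. \tag{4.3}
$$

Since $W^*\mathbf AW\ge0$, Lemma 2.2 gives $\mathbf A\ge2\kappa G^*\mathbf YG$. Use (4.2) with $x=Gw_j$, and keep only the term $l=j$ among the positive terms. This gives
$$
\langle\mathbf Aw_j,w_j\rangle\ge2\kappa\Big(s_j(\operatorname{Re}\zeta_j)^2-\sum_ls_lm_{lj}\Big). \tag{4.4}
$$

The sequences $\omega_j$ and $s_j$ are ordered in the same way, so
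$$
\omega_js_l+\omega_ls_j\le\omega_js_j+\omega_ls_l.
$$
By the symmetry of $m_{lj}$ and (4.3),
$$
\sum_{j,l}\omega_js_lm_{lj}\le\sum_{j,l}\omega_js_jm_{lj}\le\sum_j\omega_js_j(\operatorname{Im}\zeta_j)^2.
$$
Multiply (4.4) by $2\omega_j$ and sum over $j$. We obtain
$$
2\sum_j\omega_j\langle\mathbf Aw_j,w_j\rangle\ge\sum_j\omega_js_j\cdot4\kappa\operatorname{Re}(\zeta_j^2).
$$
Lemma 2.1 finishes the proof. ∎

Write $s_j(t)=s_j(Y_t)$ for $1\le j\le n$. By (1.2), $Y_t$ has rank $n$ for all $t\geq0$, so these functions are positive.

**Theorem 4.2.** *On each interval $[0,T]$, the functions $s_j(t)$ are continuous and piecewise analytic. Outside a finite set of values of $t$,*
$$
\sum_j\omega_j\left(\frac{s_j'(t)}{s_j(t)}+s_j(t)\right)\le0
\qquad\text{whenever }\omega_1\ge\dots\ge\omega_n\ge0. \tag{4.5}
$$

*Proof.* The Hermitian matrix $\mathbf Y_t$ is real analytic near $[0,T]$. By Rellich's theorem [Ka, Chapter II, §6], its eigenvalues and an orthonormal eigenbasis can be chosen real analytic. Two eigenvalue branches either coincide or meet only finitely often in $[0,T]$.

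Between these meetings, the ordered eigenvalues $s_j(t)$ have analytic orthonormal eigenvectors $w_j(t)$. By (4.1),
$$
s_j'(t)=\langle\mathbf Y_t'w_j,w_j\rangle=-2s_j(t)\langle\mathbf A_tw_j,w_j\rangle. \tag{4.6}
$$
Apply Proposition 4.1 with $f_t(A),f_t(B)$ in place of $A,B$. ∎

## 5. Singular value estimates for commutators

A *Thorin–Bernstein function* vanishing at $0$ is a finite function of the form
$$
f(x)=bx+\int_{(0,\infty)}\log(1+Tx)\,d\nu(T),\qquad b\ge0,\quad\nu\ge0; \tag{5.1}
$$
see [SSV, Chapter 8]. These functions are operator monotone. They include $\log(1+x)$ and
$$
x^r=\frac{r\sin\pi r}{\pi}\int_0^\infty\log(1+Tx)\,T^{-r-1}\,dT\qquad(0<r<1).
$$

**Theorem 5.1.** *Let $f$ be a Thorin–Bernstein function, let $A,B\ge0$, and let $\|X\|\le1$. Then, for every unitarily invariant norm,*
$$
\|f(A)X-Xf(B)\|_\Phi\le\|f(|AX-XB|)\|_\Phi.
$$

*Proof.* We prove (0.1) with $c=1$. Its left side is subadditive in $f$ and its right side is linear in $f$. By (5.1), it is enough to treat
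$$
f(x)=\log(1+Tx)=\int_0^Tf_t(x)\,dt.
$$
By Lemma 1.1, we may work in finite dimensions.

Fix $k$. All sums below run over $j\le\min(k,n)$. Write $\tau=T-t$, and define
$$
\Psi(t)=\sum_j\log\big(1+\tau s_j(t)\big),\qquad\omega_j(t)=\frac{\tau s_j(t)}{1+\tau s_j(t)}.
$$
These weights are nonnegative and nonincreasing in $j$. Extend them by zero for $j>k$. Theorem 4.2 gives
$$
\Psi'(t)=\sum_j\frac{\tau s_j'-s_j}{1+\tau s_j}
=\sum_j\omega_j\left(\frac{s_j'}{s_j}+s_j\right)-\sum_js_j
\le-\|Y_t\|_{(k)}.
$$
Since $\Psi(T)=0$, integration yields
$$
\|\Delta_f\|_{(k)}\le\int_0^T\|Y_t\|_{(k)}\,dt\le\Psi(0)=\sum_{j\le k}\log\big(1+Ts_j(Y)\big).\qquad∎
$$

Equality holds when $B=0$ and $X=1$, so the estimate is sharp for every possible list of singular values.

**Corollary 5.2.** *For $0<r<1$, every $X$, and every unitarily invariant norm,*
$$
\|A^rX-XB^r\|_\Phi\le\|X\|^{1-r}\,\big\||AX-XB|^r\big\|_\Phi.
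$$
*If $A,B\ge m>0$ and $\|X\|\le1$, then*
$$
\|(\log A)X-X\log B\|_\Phi\le\big\|\log\big(1+m^{-1}|AX-XB|\big)\big\|_\Phi.
$$

*Proof.* For the first inequality, rescale $X$. For the second, apply Theorem 5.1 to $A-m$, $B-m$ and $\log(1+x/m)$. ∎

For general $f$, we combine Theorem 4.2 with the following estimate. It is essentially the argument of Ando [An] and of Bhatia and Kittaneh [BK].

**Lemma 5.3.** *In the setting of Section 4,*
$$
\frac1{s_j(t)}\ge\frac t{\sqrt2}+\frac{2+\sqrt2}{4\,s_j(0)}\qquad(1\le j\le n,\ t\ge0).
$$

*Proof.* First let $C,D\ge0$ be matrices with $\lambda_j(C-D)\le d$, where $d\ge0$. We claim that
$$
\lambda_j\big(f_t(C)-f_t(D)\big)\le f_t(d). \tag{5.2}
$$
The positive part $N$ of $C-D-d$ has rank less than $j$, and $C\le D+d+N$. Hence
$$
f_t(C)-f_t(D)\le\big[f_t(D+d+N)-f_t(D+d)\big]+\big[f_t(D+d)-f_t(D)\big].
$$
The first bracket has rank less than $j$, by (1.2) with $X=1$. The second is at most $f_t(d)$, since $f_t$ is subadditive. This proves (5.2).

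Now take $C=\mathbf A$ and $D=W^*\mathbf AW$. Lemma 2.2 gives
$$
C-D=2\kappa G^*\mathbf YG,\qquad f_t(C)-f_t(D)=2\kappa G^*\mathbf Y_tG.
$$
By (2.2) and the max–min principle,
$$
\lambda_j(C-D)\le\frac{2s_j(0)}\kappa,\qquad
\lambda_j\big(f_t(C)-f_t(D)\big)\ge\frac{2\kappa\,s_j(t)}{\kappa^2+1}=\frac{s_j(t)}{\sqrt2}.
$$
Apply (5.2) and take reciprocals. ∎

**Theorem 5.4.** *For every operator monotone $f$, all $A,B\ge0$, every contraction $X$, and every unitarily invariant norm,*
$$
\|f(A)X-Xf(B)\|_\Phi\le(4-2\sqrt2)\,\|f(|AX-XB|)\|_\Phi.
$$

*Proof.* By (1.1) and Lemma 1.1, it suffices to prove (0.1) with $c=4-2\sqrt2$ for $f=f_T$, $T>0$, in finite dimensions. Again write $\tau=T-t$ and sum over $j\le\min(k,n)$. For
$$
\Lambda(t)=\sum_j\frac{s_j(t)}{1+\tau s_j(t)}
$$
we have
$$
\Lambda'(t)=\sum_j\frac{s_j}{(1+\tau s_j)^2}\left(\frac{s_j'}{s_j}+s_j\right). \tag{5.3}
$$
The function $s\mapsto s/(1+\tau s)^2$ is increasing as long as $\tau s\le1$. For $t\in[T/2,T]$, Corollary 3.4 gives
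$$
\tau s_1(t)\le t\,f_t(s_1(0))\le1.
$$
So Theorem 4.2 shows that $\Lambda$ is nonincreasing on $[T/2,T]$.

By Lemma 5.3,
$$
\frac T2+\frac1{s_j(T/2)}\ge\frac{2+\sqrt2}4\left(T+\frac1{s_j(0)}\right).
$$
Consequently,
$$
\|Y_T\|_{(k)}=\Lambda(T)\le\Lambda(T/2)\le\frac4{2+\sqrt2}\sum_{j\le k}f_T(s_j(Y)).
$$
Finally, $4/(2+\sqrt2)=4-2\sqrt2$. ∎

## 6. A counterexample

For $X=1$, the argument for (5.2) compares the eigenvalues of a resolvent term individually. One might hope that $s_j(Y_t)\le f_t(s_j(Y))$ for all contractions, which would imply (BK) in full. This is false.

**Example 6.1.** For small $\varepsilon>0$, let
$$
A=\begin{bmatrix}16&0\\0&0\end{bmatrix},\quad
B=\begin{bmatrix}1&0\\0&0\end{bmatrix},\quad
X=\begin{bmatrix}2/3&\varepsilon/4\\-\varepsilon&0\end{bmatrix},
\qquad\text{so that}\quad
Y=\begin{bmatrix}10&4\varepsilon\\\varepsilon&0\end{bmatrix}.
$$
Then $\|X\|<1$ and $s_2(Y)=\frac25\varepsilon^2+O(\varepsilon^4)$. The first coordinates of the corresponding unit left and right singular vectors $u,v$ have moduli $\varepsilon/10+O(\varepsilon^3)$ and $2\varepsilon/5+O(\varepsilon^3)$, respectively.

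Formula (4.6), with $w_2=(u,-iv)/\sqrt2$, gives
$$
-\frac{s_2'(0)}{s_2(0)}=\langle Au,u\rangle+\langle Bv,v\rangle=\frac8{25}\varepsilon^2+O(\varepsilon^4)<s_2(0).
$$
Since $\partial_tf_t(s)|_{t=0}=-s^2$, it follows that $s_2(Y_t)>f_t(s_2(Y))$ for small $t>0$.

**Remark 6.2.** The example shows that the ordering of the weights in Proposition 4.1 cannot be dropped.

By (1.1) and scaling, what remains of (BK) is the matrix inequality (0.1) with $c=1$ for the single function $x/(1+x)$. Corollary 3.4 proves it for $k=1$. It also holds for every $k$ when $\|Y\|\le1$: with $T=1$, the weights in (5.3) are then ordered on all of $[0,1]$. For $k\ge2$ and $\|Y\|>1$, we have proved it only with the factor $4-2\sqrt2$.
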